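# A short proof that relative growth on a simple Lie group is a quasimorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Simon and Hartnick proved that the relative growth of a continuous invariant order on a 1-connected simple Lie group is a ratio of values of a homogeneous quasimorphism. We give a short proof that uses only the inverse function theorem and textbook facts about the Cartan decomposition. The proof constructs the quasimorphism and shows that it is unique up to scale. It applies to every invariant order with a non-central positive element, continuous or not.

## 1. Introduction

Throughout, $G$ is a connected Lie group with simple real Lie algebra $\mathfrak g$, and $Z$ is its centre, which is discrete.

A partial order on $G$ is *invariant* if $g\le h$ implies $xgy\le xhy$ for all $x,y\in G$. Inequalities may then be multiplied and conjugated. Put $G^+=\{g: g\ge e\}$. The order is *non-trivial* if $G^+\neq\{e\}$. It is *continuous* if $G^+$ is closed and, for every identity neighbourhood $U$, the set $U\cap G^+$ generates a dense subsemigroup of $G^+$.

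An element $g>e$ is *dominant* if every $h\in G$ satisfies $h\le g^n$ for some $n\geq 1$. The order is *admissible* if the set $G^{++}$ of dominants is non-empty. The *relative growth* of Eliashberg and Polterovich [EP] is

$$\gamma(g,h)=\lim_{n\to\infty}\frac{\min\{p\in\mathbb Z: g^p\ge h^n\}}{n}\qquad (g\in G^{++},\ h\in G).$$

A function $f:G\to\mathbb R$ is a *quasimorphism* if its defect $D(f)=\sup_{g,h}|f(gh)-f(g)-f(h)|$ is finite. It is *homogeneous* if $f(g^n)=nf(g)$ for all $g\in G$ and $n\in\mathbb Z$.

**Theorem.** *Let $\le$ be an invariant order on $G$ with $G^+\not\subset Z$. Then:*

1. *The homogeneous quasimorphisms on $G$ form a one-dimensional space, and all of them are continuous.*
2. *The order is admissible, and every non-zero homogeneous quasimorphism $f$ satisfies*
$$\gamma(g,h)=\frac{f(h)}{f(g)}\qquad(g\in G^{++},\ h\in G).$$

Every non-trivial continuous order satisfies the hypothesis. Indeed, choose an identity neighbourhood $U$ with $U\cap Z=\{e\}$. If $G^+\subset Z$, then $U\cap G^+=\{e\}$, so $G^+=\{e\}$ by continuity.

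The theorem therefore contains the main theorem of Ben Simon and Hartnick [BH1, Theorem 1.2], where $G$ is 1-connected and the order is continuous. Their statement tacitly excludes the trivial order, and the sign $\pm$ in their formula is always $+$.

### Previous work

The proof in [BH1] (we refer to the arXiv version) has two parts. The easy part derives the formula for $\gamma$ from a "sandwich" inclusion $\{f\ge C\}\subset G^+$. The hard part proves that inclusion, using:

- Neeb's theory of Lie semigroups, to pass from the order to an invariant cone in $\mathfrak g$;
- Vinberg's theorems [V] that $\mathfrak g$ is then Hermitian and that the cone contains a minimal one;
- the description of the quasimorphisms of Hermitian groups in [BIW];
- a lattice argument in a compact Cartan subalgebra;
- a reduction to $\widetilde{SL}_2(\mathbb R)$ along strongly orthogonal roots, followed by an earlier Maslov-index estimate of Ben Simon.

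A simpler account of the easy part is given in [BBHIW, §2]. Both [BH2] and [BBHIW] quote the hard part from [BH1]. For the causal order on a group of tube type, [BH3] gives another approach, through the geometry of the Shilov boundary. I know of no other proof of the general case.

### What is new

The proof below needs none of the five ingredients listed above. It finds a central element $z$ in the interior of $G^+$ and traps every element of $G$ between two powers of $z$ whose exponents differ by a fixed constant. The exponent is then the quasimorphism, up to bounded error.

The proof also removes the assumptions of continuity and simple connectedness. The remaining hypothesis is necessary for admissibility: if $G^+\subset Z$, $g\ge e$ and $h\le g^n$, then $h\in Z$, so no element is dominant.

Several of the devices are borrowed. The lemma in §2 adapts the Coxeter-element trick from Gotô's commutator theorem [G]. Step 1 is the standard argument of [KLM, Lemma 3.4], together with the observation that the neighbourhood it produces has a lower bound. That interior points of $G^+$ are dominant appears in [BH2], where it is credited to Hofmann. Step 4 is Poincaré's construction of the translation number (compare [BH3, FPR]), followed by the easy part of [BH1]. All these arguments are given in full.

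## 2. Standard facts and one lemma

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition, $K$ the connected subgroup with Lie algebra $\mathfrak k$, and $\mathfrak a\subset\mathfrak p$ a maximal abelian subspace. Put $A=\exp\mathfrak a$. We use the following textbook facts.

**(F1)** $G=KAK$. The restricted roots span $\mathfrak a^*$. Their reflections generate a finite group, each element of which is induced by an element of $K$ normalizing $\mathfrak a$. See [Kn, §§VI.3–VI.5].

**(F2)** $K$ is closed and contains $Z$, and $K/Z$ is compact [Kn, §VI.3]. Every infinite subgroup of $Z$ has finite index. This last statement holds because the centre of $\mathfrak k$ has dimension at most one [H, Ch. VIII, §§5–6], so the universal cover of $K$ is either compact or the product of $\mathbb R$ and a compact group.

**(F3)** If $\nu$ is a quasimorphism on a group, then $\tau(h)=\lim_n \nu(h^n)/n$ is a homogeneous quasimorphism with $|\tau-\nu|\le D(\nu)$. Homogeneous quasimorphisms are invariant under conjugation. See [C, §2.2].

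Also, since $G$ is connected, every compact subset of $G$ lies in some power of any given identity neighbourhood.

**Lemma.** *There are $w\in K$ and $m\ge1$ such that every $h\in G$ can be written as $h=kc$, where $k\in K$, the element $c$ is conjugate to $w$, and $c^m\in K$.*

*Proof.* Identify $\mathfrak a$ with $\mathfrak a^*$ by the Killing form. Choose a basis $\alpha_1,\dots,\alpha_r$ consisting of roots, and let $\sigma=\sigma_1\cdots\sigma_r$ be the product of the corresponding reflections.

The map $\sigma$ fixes no non-zero vector. Indeed, $\sigma H=H$ gives
$$\sigma_2\cdots\sigma_rH-H=\sigma_1H-H.$$
The left side lies in the span of $\alpha_2,\dots,\alpha_r$ and the right side in $\mathbb R\alpha_1$, so both vanish. Inductively, every $\sigma_i$ fixes $H$, and so $H=0$.

Let $w\in K$ induce $\sigma$, and let $m$ be the order of $\sigma$. Then $w^m$ commutes with $A$. Since $1-\sigma$ is invertible, every $a\in A$ has the form $bwb^{-1}w^{-1}$ with $b\in A$. By (F1), every $h\in G$ therefore has the form
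$$h=k_1\,bwb^{-1}\,k_2\qquad(k_1,k_2\in K,\ b\in A).$$
Take $k=k_1k_2$ and $c=k_2^{-1}bwb^{-1}k_2$. Then $c^m=k_2^{-1}w^mk_2\in K$. ∎

## 3. Proof of the theorem

### Step 1. The semigroup $G^+$ has interior points

Choose a non-central $s\ge e$. Since $\operatorname{Ad}(s)\neq1$, there is $X\in\mathfrak g$ with $Y:=X-\operatorname{Ad}(s)X\neq0$. The curve of commutators
$$\varphi(t)=\exp(tX)\,s\,\exp(-tX)\,s^{-1}$$
satisfies $\varphi(0)=e$, $\varphi'(0)=Y$, and $\varphi(t)\ge s^{-1}$ for all $t$.

The span of $\operatorname{Ad}(G)Y$ is a non-zero ideal, so $\mathfrak g$ has a basis $\operatorname{Ad}(x_1)Y,\dots,\operatorname{Ad}(x_d)Y$. By the inverse function theorem, the image of
$$(t_1,\dots,t_d)\longmapsto \prod_{i=1}^d x_i\varphi(t_i)x_i^{-1}$$
contains an open identity neighbourhood $U$. Every element of $U$ is bounded below by $v:=\prod_{i=1}^d x_is^{-1}x_i^{-1}$. Hence $Uv^{-1}\subset G^+$.

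### Step 2. Some interior point is central

The interior $\Omega$ of $G^+$ is closed under products and conjugation. Take $u\in\Omega$ and write $u=kc$ as in the lemma. Then
$$k^mc^m=k^m(k^{-1}u)^m=(k^{m-1}uk^{1-m})\cdots(kuk^{-1})\,u .$$
The left side lies in $K$ and the right side in $\Omega$. Thus $\Omega\cap K$ has non-empty open image in the compact connected Lie group $K/Z$. Elements of finite order are dense in this group, because it is a union of tori. So some element of $\Omega$ has a positive power in $Z$, and we obtain
$$z\in\Omega\cap Z.$$

### Step 3. Every element lies between two nearby powers of $z$

Since $z\in\Omega$, the order interval
$$V=\{x: z^{-1}\le x\le z\}=z^{-1}G^+\cap z(G^+)^{-1}$$
is an identity neighbourhood. In particular $V\ne\{e\}$, so $z>e$. Hence
$$z^i\le z^j\iff i\le j. \tag{1}$$

The group $\langle z\rangle$ is therefore infinite, and (F2) gives a compact set $Q$ with $K=\langle z\rangle Q$. By the lemma, we may fix for each $h\in G$ a factorization
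$$h=z^{\nu(h)}\,q\,c,\qquad \nu(h)\in\mathbb Z,\quad q\in Q,\quad c\text{ conjugate to }w. \tag{2}$$

The compact set $Q\cup\{w\}$ lies in some $V^M$, so its elements lie between $z^{-M}$ and $z^M$. Because $z$ is central, so do all conjugates of $w$. With $N=2M$, we obtain
$$z^{\nu(h)-N}\le h\le z^{\nu(h)+N}\qquad\text{for all }h\in G. \tag{3}$$
In particular $z$ is dominant, and the order is admissible.

### Step 4. The relative growth

Multiply the inequalities (3) for $g$ and for $h$, and compare the result with (3) for $gh$. By (1),
$$|\nu(gh)-\nu(g)-\nu(h)|\le 3N.$$
So $\nu$ is a quasimorphism. Let $\tau$ be its homogenization, as in (F3). Then $|\tau-\nu|\le3N$. Also $\tau(z)=1$, since (1) and (3) give $|\nu(z^n)-n|\le N$. For all $x,y\in G$ we have
$$\tau(x)\ge\tau(y)+8N\ \Longrightarrow\ x\ge y\ \Longrightarrow\ \tau(x)\ge\tau(y). \tag{4}$$

For the first implication, the hypothesis gives $\nu(x)-N\ge\nu(y)+N$, and (3) applies. For the second, $x^n\ge y^n$ gives $\nu(x^n)+N\ge\nu(y^n)-N$. Divide by $n$ and let $n\to\infty$.

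Now let $g$ be dominant. Some positive power of $g$ is at least $z$, so $\tau(g)>0$. Applying (4) to $x=g^p$ and $y=h^n$ gives
$$\frac{n\tau(h)}{\tau(g)}\ \le\ \min\{p\in\mathbb Z:g^p\ge h^n\}\ \le\ \frac{n\tau(h)+8N}{\tau(g)}+1 .$$
Therefore $\gamma(g,h)=\tau(h)/\tau(g)$.

### Step 5. Uniqueness and continuity

It remains to prove part 1 of the theorem. This part is known, and [BH1] quotes it from [BIW] and from work of Shtern. It also follows quickly from the steps above.

Let $f$ be any homogeneous quasimorphism. Conjugation invariance gives $|f|\le D(f)$ on commutators. Every element of the neighbourhood $U$ from Step 1 is a product of $d$ commutators. So $f$ is bounded on $U$, hence on each power of $U$, and hence on $Q$. It is constant on the conjugates of $w$.

By (2), the function $f-f(z)\nu$ is therefore bounded. Evaluating at $h^n$, dividing by $n$ and letting $n\to\infty$ gives $f=f(z)\tau$.

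Finally, fix $h\in G$ and $n\geq 1$. For all $g$ close enough to $h$ we have $g^nh^{-n}\in U$, and then
$$|\tau(g)-\tau(h)|\le\frac{\sup_U|\tau|+D(\tau)}{n}.$$
Since $n$ is arbitrary, $\tau$ is continuous. This proves the theorem. ∎
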